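\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newenvironment{Remark}{\medskip\noindent\textbf{Remark.}}{\medskip}

\newcommand\QQ{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\OO{\mathscr O}
\newcommand\Y{\mathcal Y}
\newcommand\ZZ{\mathcal Z}
\newcommand\D{\,\overline{\!D}}

\title{Nodes, alternating forms and the Hodge conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
We give a short proof of Thomas's reformulation of the Hodge conjecture in terms
of nodal hypersurfaces. The hypersurfaces are written down directly, by
evaluating an alternating form on sections of a vector bundle, so no cycle has
to be smoothed.
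\end{abstract}
\maketitle

\section{Introduction}

We work over $\C$, and all homology and cohomology has rational coefficients. A
\emph{Hodge class} on a smooth projective variety $X$ is an element of
$H^{2p}(X)$ of type $(p,p)$. The Hodge conjecture asserts that each one is
\emph{algebraic}, i.e. a rational combination of classes of subvarieties. A
hypersurface is \emph{nodal} if each of its singular points is an ordinary
double point. Our aim is to reprove the following result.

\begin{Theorem}[Thomas \cite{Th}] \label{main}
The Hodge conjecture holds if and only if the following statement does.

\smallskip\noindent
$(*)$ Let $X$ be a smooth projective variety of dimension $2n\ge2$, with an ample
line bundle $\OO_X(1)$ and a Hodge class $A\in H^{2n}(X)$. Then for some $N$
there is a nodal $D\in|\OO_X(N)|$ such that the image of
$H_{2n}(D)\to H_{2n}(X)$ contains the Poincar\'e dual of $A$.
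\end{Theorem}

The main simplification is in producing the nodes. Thomas makes a cycle
effective, replaces it by a smooth one using Kleiman's smoothing theorem
\cite{Kl}, and then proves a Bertini theorem for hypersurfaces through the smooth
cycle. The variants of Theorem \ref{main} in \cite{BFNP} and \cite{dCM} avoid
these steps by allowing $D$ arbitrary singularities. We avoid them and keep the
nodes. Given a vector bundle $E$ of rank $r$, take $m=r-n+1$ sections $s_i$ and a
twisted alternating $m$-form $t$, and put
$$
D=\{t(s_1,\dots,s_m)=0\}.
$$
Off $D$ the $s_i$ are independent, so $c_n(E)$ vanishes there. For general
choices, one line of linear algebra puts the equation of $D$ in the form
$x_1y_1+\dots+x_ny_n$. The passage from cycles to Chern classes and the
codimension count for degeneracy loci are Kleiman's ideas. What seems to be new
is going from $E$ to $D$ by a single transversality argument.

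For the other implication we keep Thomas's plan of an induction, and shorten
both of its steps. The reduction to the middle degree is carried out in
\cite{Th} by blowing up a pencil. This produces an error term that needs a
further induction, as de Cataldo--Migliorini \cite[\S4]{dCM} and Saito
\cite[2.11]{Sa} explain. We use all linear sections at once; their total space is
a vector bundle over $X$, and there is no error term. This device is borrowed
from work on Chow groups of universal families (\cite{V2},
\cite[Lemma 2.1]{PSY}, \cite[\S3]{FLV}), and we spread out cycles as in
\cite[2.11(ii)]{Sa}. The second step lifts $A$ to a Hodge class on the blow-up of
$D$. In \cite{Th} this takes a computation based on \cite{Sch} or, following a
remark of Totaro, mixed Hodge theory. The standard semisimplicity of polarised
pure Hodge structures is enough.

Only textbook results are quoted below.

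\section{Preliminaries}

Let $D$ be a hypersurface in a smooth projective $2n$-fold $X$. We say that
$A\in H^{2n}(X)$ is \emph{supported on} $D$ if its Poincar\'e dual comes from
$H_{2n}(D)$. By the duality $H_{2n}(D)\cong H^{2n}(X,X\setminus D)$ and the exact
sequence of the pair,
\begin{equation} \label{supp}
A\text{ is supported on }D\quad\Longleftrightarrow\quad A|_{X\setminus D}=0.
\end{equation}

On smooth quasi-projective varieties, pullback and proper pushforward preserve
algebraic classes \cite[Chapter 19]{Fu}. Pullback of Chow groups is surjective
for an open immersion and for the projection of a vector bundle
\cite[Propositions 1.8 and 1.9]{Fu}. So every algebraic class on a Zariski open
subset of a vector bundle over $X$ is pulled back from an algebraic class on $X$.
This gives the reduction to the middle degree.

\begin{Prop} \label{mid}
Fix $n\ge1$. If Hodge classes of degree $2n$ are algebraic on all smooth
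projective varieties of dimension $2n$, then they are algebraic on smooth
projective varieties of every dimension.
\end{Prop}

\begin{proof}
Let $A\in H^{2n}(X)$ be a Hodge class. It is the restriction to
$X\times\{\mathrm{pt}\}$ of its pullback to $X\times\PP^{2n+1}$, so we may assume
that $c=\dim X-2n$ is positive. Embed $X$ in projective space, let $V$ be the
vector space of $c$-tuples of linear forms, and set
$$
\Y=\{(x,v)\in X\times V:\ v(x)=0\}.
$$
This is a vector bundle over $X$. For a map $T\to V$ we write
$\Y_T=\Y\times_VT$, and $Y_t\subset X$ for its fibre over $t\in T$.

Choose a countable algebraically closed field $k\subset\C$ over which the
embedded variety $X$ is defined, and a point $v\in V$ whose coordinates are
algebraically independent over $k$. By Bertini, $Y_v$ is smooth of dimension
$2n$. So by hypothesis $A|_{Y_v}=\sum a_i[Z_i]$, for some $a_i\in\QQ$ and
subvarieties $Z_i\subset Y_v$ of codimension $n$.

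Let $R\subset\C$ be the $k$-algebra generated by the coordinates of $v$ and the
coefficients of finitely many generators of the ideals of the $Z_i$. Then
$T=\operatorname{Spec}(R\otimes_k\C)$ is an irreducible variety dominating $V$,
and the inclusion $R\subset\C$ gives a point $t_0\in T$ over $v$. The same
generators define subschemes $\ZZ_i\subset\Y_T$ with fibres $Z_i$ at $t_0$.
Inverting a nonzero element of $R$ does not remove $t_0$, so we may assume that
$T$ is smooth, that $\Y_T\to T$ is smooth, and that the $\ZZ_i$ are flat over
$T$. The algebraic class $\zeta=\sum a_i[\ZZ_i]\in H^{2n}(\Y_T)$ then satisfies
\begin{equation} \label{fib}
\zeta|_{Y_t}=A|_{Y_t}
\end{equation}
at $t=t_0$. Both sides are restrictions of classes on $\Y_T$, which is a
topological fibre bundle over the connected base $T$. So (\ref{fib}) holds for
all $t$.

Take the closure of a closed point of the generic fibre of $T\to V$ and shrink
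it. This gives a locally closed $S\subset T$ which is finite \'etale, of degree
$e$ say, over a dense Zariski open set $U\subset V$. Push $\frac1e\zeta|_{\Y_S}$
forward along the covering $\Y_S\to\Y_U$. By (\ref{fib}) the result is an
algebraic class on $\Y_U$ that restricts to $A|_{Y_u}$ on each fibre $Y_u$.

Since $\Y_U$ is open in the vector bundle $\Y$, this class is pulled back from an
algebraic class $W$ on $X$. Thus $W|_{Y_u}=A|_{Y_u}$. For general $u$ the
restriction $H^{2n}(X)\to H^{2n}(Y_u)$ is injective by the Lefschetz hyperplane
theorem, so $A=W$.
\end{proof}

\section{If}

Let $D$ be a nodal hypersurface in a smooth projective $2n$-fold $X$. Blowing up
its finite set $P$ of nodes gives a smooth projective variety $\D$, possibly
disconnected, with a map $f:\D\to X$. The exceptional set $Q\subset\D$ is a
disjoint union of smooth quadrics, so it has no odd homology.

\begin{Lemma} \label{lift}
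A Hodge class $A\in H^{2n}(X)$ supported on $D$ is of the form $f_*B$ for a Hodge
class $B\in H^{2n-2}(\D)$.
\end{Lemma}

\begin{proof}
As in \cite{Th}, the vanishing of $H_{2n-1}(Q)$ lets us lift homology classes: it
shows that
$$
H_{2n}(\D)\to H_{2n}(\D,Q)\cong H_{2n}(D,P)\cong H_{2n}(D)
$$
is onto. So $A$ lies in the image of the Gysin map
$f_*:H^{2n-2}(\D)\to H^{2n}(X)$, a morphism of Hodge structures of bidegree
$(1,1)$. Its source is polarisable, so its kernel has a complementary rational
sub-Hodge structure \cite[Lemma 7.26]{V1}. This complement maps isomorphically
onto the image of $f_*$, and we take $B$ to be the preimage of $A$ in it.
\end{proof}

Now assume $(*)$. We show by induction on $n$ that all Hodge classes of degree
$2n$ are algebraic, the case $n=0$ being trivial. By Proposition \ref{mid} it is
enough to treat a class $A$ on a variety of dimension $2n$. By $(*)$ and Lemma
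\ref{lift}, $A=f_*B$ for a Hodge class $B$ of degree $2n-2$. Then $B$ is
algebraic by induction, and hence so is $A$.

\section{Only if}

Fix a smooth projective $X$ of dimension $2n\ge2$ and an ample line bundle
$\OO_X(1)$, with first Chern class $\omega$.

We use the usual transversality lemma: if $F$ is a globally generated vector
bundle on $X$, then a general section of $F$ is transverse to any given smooth
locally closed subvariety $S$ of the total space. (The evaluation map
$X\times H^0(F)\to F$ is a submersion, so the preimage of $S$ is smooth; apply
generic smoothness to its projection to $H^0(F)$.) In particular a general
section misses $S$ if $\operatorname{codim}S>2n$.

\begin{Theorem} \label{nodal}
Let $E$ be a globally generated vector bundle on $X$ of rank $r\ge n$. Put
$m=r-n+1$, and take $N>0$ such that $(\Lambda^mE^*)(N)$ is globally generated.
Then for general sections $s_1,\dots,s_m$ of $E$ and $t$ of $(\Lambda^mE^*)(N)$,
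$$
D=\{t(s_1,\dots,s_m)=0\}
$$
is a nodal hypersurface in $|\OO_X(N)|$, and $c_n(E)|_{X\setminus D}=0$.
\end{Theorem}

\begin{proof}
On $X\setminus D$ the $s_i$ are linearly independent. They span a trivial
subbundle of $E$ whose quotient has rank $n-1$, so $c_n(E)$ vanishes there by the
Whitney formula.

To find the singularities of $D$, regard $\sigma=(s_1,\dots,s_m,t)$ as a general
section of
$$
F=E^{\oplus m}\oplus(\Lambda^mE^*)(N).
$$
Write $(v_1,\dots,v_m,\tau)$ for a point in a fibre of $F$. The locus in $F$
where the $v_i$ have rank exactly $m-j$ is smooth of codimension
$j(r-m+j)=j(n-1+j)$, which exceeds $2n$ when $j\ge2$. So $\sigma$ lands in the
open set $F^\circ$ where the rank is at least $m-1$, and $D$ is the pullback by
$\sigma$ of
$$
\Delta=\{\tau(v_1,\dots,v_m)=0\}\subset F^\circ.
$$

Work near any point of $F^\circ$, with $E$ and $\OO_X(N)$ trivialised. After
reordering, $v_1,\dots,v_{m-1}$ are independent, and there are constant vectors
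$e_1,\dots,e_n$ completing them to a basis. Define holomorphic functions
$x_i,\,y_i$ near our point by
$$
v_m\equiv\sum_{i=1}^nx_ie_i\ \ \bmod\ \langle v_1,\dots,v_{m-1}\rangle,
\qquad y_i=\tau(v_1,\dots,v_{m-1},e_i).
$$
Because $\tau$ is alternating,
\begin{equation} \label{xy}
\tau(v_1,\dots,v_m)=x_1y_1+\dots+x_ny_n.
\end{equation}
The map $(x,y)$ to $\C^{2n}$ is a submersion. Indeed, once the point of $X$ and
$v_1,\dots,v_{m-1}$ are fixed it is linear in $(v_m,\tau)$, and it is onto because
the $n$ elements $v_1\wedge\dots\wedge v_{m-1}\wedge e_i$ are independent.

Hence $\Delta$ is a hypersurface whose singular locus $\Sigma$ is given locally by
$x=y=0$, and so is smooth of codimension $2n$. The general section $\sigma$ is
transverse to both $\Delta\setminus\Sigma$ and $\Sigma$. The first condition makes
$D$ a smooth hypersurface away from $\sigma^{-1}(\Sigma)$. The second says that
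at each point of $\sigma^{-1}(\Sigma)$ the $2n$ functions $x_i\circ\sigma$,
$y_i\circ\sigma$ are local coordinates on $X$. By (\ref{xy}), such a point is an
ordinary double point of $D$.
\end{proof}

Now assume the Hodge conjecture, and let $A\in H^{2n}(X)$ be a Hodge class. After
scaling, $A=\sum a_i[Z_i]$ with integers $a_i$ and subvarieties $Z_i$ of
codimension $n$. Coherent sheaves on $X$ have finite locally free resolutions, so
they have classes in the Grothendieck group $K(X)$ of vector bundles. For a
subvariety $Z$ of codimension $n$ we have the standard formulae
$$
c_j(\OO_Z)=0\quad(0<j<n),\qquad c_n(\OO_Z)=(-1)^{n-1}(n-1)!\,[Z].
$$
(See \cite[Example 15.3.1]{Fu} for smooth $Z$. In general delete the singular
locus of $Z$ from $X$, which does not change cohomology in degrees $\le2n$.) So
$\xi=\sum a_i[\OO_{Z_i}]\in K(X)$ has $c_n(\xi)=(-1)^{n-1}(n-1)!\,A$.

Write $\xi=[E']-[E'']$ with $E',E''$ vector bundles. For large $b$ and $l$,
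dualising a surjection $\OO_X(-b)^{\oplus l}\to(E'')^*$ makes $E''$ a subbundle
of $\OO_X(b)^{\oplus l}$, of corank at least $n$. For large $a$ the bundle
$$
E=\big(E'\oplus(\OO_X(b)^{\oplus l}/E'')\big)\otimes\OO_X(a)
$$
is globally generated, and its rank is at least $n$. Its class is obtained from
$\xi$ by adding copies of $\OO_X(b)$ and twisting by $\OO_X(a)$. Neither operation
changes Chern classes modulo $\omega$, so
$$
c_n(E)\equiv(-1)^{n-1}(n-1)!\,A\quad\bmod\ \omega\cup H^{2n-2}(X).
$$
For any $N\gg0$, Theorem \ref{nodal} gives a nodal $D\in|\OO_X(N)|$ with
$c_n(E)|_{X\setminus D}=0$. Also $\omega|_{X\setminus D}=0$, since $\OO_X(N)$ is
trivial off $D$. Therefore $A|_{X\setminus D}=0$, and by (\ref{supp}) $A$ is
supported on $D$. This proves $(*)$ and completes the proof of Theorem
\ref{main}. \hfill$\square$

\begin{Remark}
The hypersurface $D$ contains the degeneracy locus
$\{s_1\wedge\dots\wedge s_m=0\}$, which is $\{x=0\}$ in the notation above. This
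is a smooth cycle of the kind constructed in \cite{Kl}, so our hypersurfaces are
of the same type as those of \cite{Th}. Having an equation for $D$ is what spares
us from computing the class of that cycle, or studying the linear system of
hypersurfaces through it.
\end{Remark}

\end{document}
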